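# Maximal systems of orthogonal bricks over tame and Igusa–Todorov self-injective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugas proved that a maximal system of orthogonal bricks can be mutated at a brick without self-extensions, and left open whether such a system must be simple-minded. We prove that, over a self-injective algebra that is tame or Igusa–Todorov, every finite maximal system is simple-minded. It is then the image of the simple modules under a stable equivalence of Morita type, and it can be mutated at every Nakayama-stable subset. This establishes a conjecture of Zhang for these two classes, the second of which contains many wild algebras. Over an arbitrary self-injective algebra, we extend Dugas's mutation theorem to subsets whose Ext-quiver has pairwise disjoint oriented cycles, loops included.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A$ is a finite-dimensional self-injective $k$-algebra without simple blocks. Modules are finite-dimensional left modules, and $D=\operatorname{Hom}_k(-,k)$. Let $\mathcal T$ be the stable module category of $A$, with suspension $[1]=\Omega^{-1}$. For a set $\mathcal U$ of objects, let $\mathcal F(\mathcal U)$ be its extension closure, and put
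$$\mathcal U^\perp=\{X:\mathcal T(\mathcal U,X)=0\},\qquad {}^\perp\mathcal U=\{X:\mathcal T(X,\mathcal U)=0\}.$$

A *system of orthogonal bricks* is a **finite** set $\mathcal S=\{S_i\}_{i\in I}$ with $\mathcal T(S_i,S_i)=k$ and $\mathcal T(S_i,S_j)=0$ for $i\ne j$. It is *simple-minded* if $\mathcal F(\mathcal S)=\mathcal T$. It is *maximal*, or *weakly simple-minded*, if $\mathcal S^\perp=0$. By Serre duality $\mathcal T(X,Y)\cong D\mathcal T(Y,\nu X[-1])$, maximality is equivalent to ${}^\perp\mathcal S=0$. Dugas [D1] also requires $S_i[2]\not\cong S_i$. We do not need this condition, but we check that mutation preserves it.

Call $\mathcal U\subseteq\mathcal S$ *admissible* if
$$X\in\mathcal U^\perp\iff X[1]\in{}^\perp\mathcal U\qquad\text{for all }X\in\mathcal T.\tag{$*$}$$
Every subset stable under the Nakayama functor $\nu$ is admissible. All subsets are admissible if $A$ is symmetric, or under the standing hypothesis $\dim\mathcal T(X,Y)=\dim\mathcal T(Y,X[-1])$ of [D1, §6].

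The *left mutation* $\mu^+_{\mathcal U}(\mathcal S)$ keeps $\mathcal U$ and replaces each $S_j\notin\mathcal U$ by the object $S_j^+$ in a triangle
$$S_j^+\longrightarrow S_j[-1]\longrightarrow C_j\longrightarrow S_j^+[1]$$
whose middle map is a minimal left $\mathcal F(\mathcal U)$-approximation. Right mutation is dual. When there are self-extensions, it is not clear that these approximations exist.

### Previous results

- Dugas [D1, Theorem 6.2] proved, in an abstract triangulated setting, that mutating a maximal system at one brick with $\operatorname{Ext}^1(S_i,S_i)=0$ gives a maximal system. The remark following that theorem leaves open whether maximal systems are simple-minded.
- Mutation with self-extensions is known for systems already known to be simple-minded [D2, Theorem 4.2]. The general theory in [CSP, BCPW] assumes that $\mathcal F(\mathcal U)$ is functorially finite.
- Maximal systems are known to be simple-minded for representation-finite self-injective algebras (Koenig–Liu [KL, Theorem 5.6]) and for domestic Brauer graph algebras (Zhang). Zhang conjectured that this holds for all self-injective algebras; see the account in [CX]. Finiteness of the system cannot be dropped; see [Z].
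- Chan, Koenig and Liu [CKL] realised simple-minded systems over representation-finite self-injective algebras by stable equivalences of Morita type. Fushimi [F] recently proved a general Morita theorem, which reconstructs an algebraic triangulated category from a simple-minded system by means of a self-injective dg algebra. Generation by extensions is a hypothesis of that theorem.

### New results

Here *tame* includes representation-finite. We call $A$ *Igusa–Todorov* if there is $M\in\mathcal T$ such that every object of $\mathcal T$ is the cone of a morphism in $\operatorname{add}M$. This is the self-injective case of Wei's notion [W]. It holds in each of the following cases.

- $A$ has representation dimension at most $3$. Then every module has a resolution $0\to M''\to M'\to X\to0$ with $M',M''$ in $\operatorname{add}M$, for an Auslander generator $M$.
- $\operatorname{rad}^3A=0$. Then a module $X$ without projective summands is the cone of a map $(\operatorname{top}X)[-1]\to\operatorname{rad}X$, and $\operatorname{rad}X$ is semisimple. Local algebras of this kind with at least three generators are wild.

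**Theorem A.** *Let $A$ be tame or Igusa–Todorov. For a system $\mathcal S$ of orthogonal bricks, the following are equivalent.*

1. *$\mathcal S$ is maximal.*
2. *$\mathcal S$ is simple-minded.*
3. *There are a self-injective algebra $B$ and a stable equivalence of Morita type $\underline{\operatorname{mod}}\,B\to\mathcal T$ that sends the simple $B$-modules to $\mathcal S$.*

The *Ext-quiver* of $\mathcal U$ has $\dim\operatorname{Ext}^1_A(S_i,S_j)$ arrows from $S_i$ to $S_j$.

**Theorem B.** *Let $A$ be any self-injective algebra, $\mathcal S$ a maximal system, and $\mathcal U\subseteq\mathcal S$ admissible. Assume one of the following:*

*(a) $A$ is tame or Igusa–Todorov;*

*(b) every vertex of the Ext-quiver of $\mathcal U$ lies on at most one simple oriented cycle, where loops count as cycles.*

*Then $\mathcal F(\mathcal U)$ is functorially finite, and the left and right mutations of $\mathcal S$ at $\mathcal U$ are maximal systems.*

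Thus, in stable module categories, Dugas's hypothesis $\operatorname{Ext}^1(S_i,S_i)=0$ can always be weakened to $\dim\operatorname{Ext}^1(S_i,S_i)\le1$. In case (a) it can be removed.

The new assertions are (1)⇒(2) in Theorem A and the existence of approximations in Theorem B. The passage from (2) to (3) should be regarded as a module-theoretic form of Fushimi's theorem, and we include a short direct argument for (3). We do not settle Zhang's conjecture for arbitrary wild algebras.

**Method.** We construct a finitely presented algebra $R$ whose nilpotent modules describe iterated extensions of the $S_i$. It is an algebraic slice for their noncommutative deformations in the sense of Laudal [La]. Maximality forces nilpotence to be an *open* condition on $R$-modules. The principle that maximality obstructs deformations appears for semibricks in Asai's work [As]. We then bound the Loewy lengths of nilpotent $R$-modules. For Igusa–Todorov algebras this uses a linear version of Hall's marriage theorem. For tame algebras it uses the second radical layers of local algebras, in the spirit of Ringel [Rin].

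## 2. The algebra of a system of bricks

In this section $\mathcal S=\{S_i\}_{i\in I}$ is any system of orthogonal bricks. We may assume that $A$ is basic, hence Frobenius.

### 2.1. Construction

For $A$-modules $X,Y$ with structure maps $\sigma,\sigma'$, and $f\in\operatorname{Hom}_k(X,Y)$, put
$$(\partial f)(a)=\sigma'(a)f-f\sigma(a),\qquad \operatorname{tr}f=\sum_s\sigma'(a_s)\,f\,\sigma(b_s).$$
Here $(a_s),(b_s)$ are dual bases for a Frobenius form, with $\sum aa_s\otimes b_s=\sum a_s\otimes b_sa$. By Higman's criterion, the image of $\operatorname{tr}$ consists exactly of the $A$-linear maps that factor through a projective. Hence
$$\mathcal T(X,Y)=\ker\partial/\operatorname{im}\operatorname{tr},\qquad \operatorname{Ext}_A^1(X,Y)=\operatorname{Der}(A,\operatorname{Hom}_k(X,Y))/\operatorname{im}\partial.$$

Let $S=\bigoplus S_i$, with projections $\varepsilon_i$. Put
$$K=\bigoplus k\varepsilon_i,\qquad E^0=\operatorname{End}_k(S),\qquad E^1=\operatorname{Hom}_k(A,E^0).$$
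Write $\partial_0,\operatorname{tr}_0$ for the maps above when $X=Y=S$. They are $K$-bimodule maps. With $P=\operatorname{im}\operatorname{tr}_0$, orthogonality says that $\ker\partial_0=K\oplus P$. Choose $K$-bimodule complements
$$E^0=K\oplus P\oplus W,\qquad E^0=\ker\operatorname{tr}_0\oplus W',\qquad E^1=\partial_0W\oplus V.$$

For finite-dimensional $I$-graded vector spaces $N,N'$ and a $K$-bimodule $Z$, set
$$FN=\bigoplus_iN_i\otimes S_i,\qquad Z(N,N')=\bigoplus_{i,j}\operatorname{Hom}_k(N_i,N'_j)\otimes\varepsilon_jZ\varepsilon_i .$$
Then $E^0(N,N')=\operatorname{Hom}_k(FN,FN')$ and $E^1(N,N')=\operatorname{Hom}_k(A,E^0(N,N'))$. The subspace $K(N,N')$ consists of the graded linear maps $N\to N'$.

Let $\rho_N$ be the direct sum $A$-module structure on $FN$. Consider those $\delta\in V(N,N)$ for which $\rho_N+\delta$ is again an $A$-module structure, that is,
$$\delta(1)=0,\qquad \delta(ab)=\rho_N(a)\delta(b)+\delta(a)\rho_N(b)+\delta(a)\delta(b).\tag{1}$$
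Choose bases $(v_\gamma)$ of the spaces $\varepsilon_jV\varepsilon_i$ and write $\delta=\sum x_\gamma\otimes v_\gamma$. The maps $x_\gamma$ form a representation of a finite quiver with vertex set $I$. Expanded in bases, (1) becomes finitely many relations, independent of $N$, involving paths of lengths $1$ and $2$.

Let $R$ be the path algebra modulo these relations. Write $e_i$ for its vertex idempotents, $J$ for the ideal generated by the arrows, and $L_i$ for the one-dimensional module at $i$ killed by $J$. Equipping $FN$ with $\rho_N+\delta$ gives an exact functor
$$F:\operatorname{mod}R\to\operatorname{mod}A,\qquad FL_i=S_i.$$

For $R$-modules $N,N'$ we have $\partial K(N,N')\subseteq V(N,N')$. Writing extensions in block triangular form gives
$$\operatorname{Hom}_R(N,N')=K(N,N')\cap\ker\partial,\qquad \operatorname{Ext}^1_R(N,N')=\frac{V(N,N')\cap\operatorname{Der}}{\partial K(N,N')}.\tag{2}$$

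An $R$-module is *nilpotent* if a power of $J$ kills it. Equivalently, all its composition factors are among the $L_i$. These modules form a Serre subcategory $\operatorname{nil}R$.

### 2.2. Transversality

Call a pair $(N,N')$ of $R$-modules *transversal* if both composites
$$\alpha:W'(N,N')\xrightarrow{\operatorname{tr}}E^0(N,N')\to P(N,N'),$$
$$\beta:W(N,N')\xrightarrow{\partial}E^1(N,N')\to(\partial_0W)(N,N')$$
are bijective. The unlabelled maps are the projections given by our complements.

Both $\alpha$ and $\beta$ are square matrices with entries polynomial in $\delta,\delta'$. So transversality is an open condition. Both maps are natural in $N$ and $N'$, so composition series put them in block triangular form with square diagonal blocks. Thus **a pair is transversal if and only if all pairs of its composition factors are transversal.** The pairs $(L_i,L_j)$ are transversal by the choice of $W$ and $W'$. Hence every pair of nilpotent modules is transversal.

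**Lemma 2.1.** *If $(N,N')$ is transversal, then:*

*(a) $\operatorname{Hom}_R(N,N')\to\mathcal T(FN,FN')$ is surjective;*

*(b) $\operatorname{Ext}^1_R(N,N')\to\operatorname{Ext}^1_A(FN,FN')$ is bijective;*

*(c) $E^1(N,N')=V(N,N')+\operatorname{im}\partial$.*

*Proof.* Surjectivity of $\beta$ gives (c), and by (2) it gives surjectivity in (b).

Now let $f\in E^0(N,N')$ satisfy $\partial f\in V(N,N')$. Since $\alpha$ is surjective, we can write
$$f=\operatorname{tr}h+f_0+w,\qquad f_0\in K(N,N'),\quad w\in W(N,N').$$
Then $\partial w=\partial f-\partial f_0$ lies in $V(N,N')$. So $\beta(w)=0$, and $w=0$. Thus $f\equiv f_0$ modulo $\operatorname{im}\operatorname{tr}$, and $\partial f=\partial f_0$. By (2), this proves (a) and injectivity in (b). ∎

**Lemma 2.2.** *Let $N,N'\in\operatorname{nil}R$.*

*(a) If $FN=0$ in $\mathcal T$, then $N$ is projective and injective in $\operatorname{nil}R$.*

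*(b) Suppose $N,N'$ are indecomposable and $FN\neq0$ in $\mathcal T$. Then $FN$ is indecomposable in $\mathcal T$, and $FN\cong FN'$ in $\mathcal T$ implies $N\cong N'$.*

*Proof.* Part (a) follows from Lemma 2.1(b). For (b), Lemma 2.1(a) shows that $\operatorname{End}_{\mathcal T}(FN)$ is a nonzero quotient of the local ring $\operatorname{End}_R(N)$. Lift mutually inverse stable isomorphisms to $f:N\to N'$ and $g:N'\to N$. Then $gf$ is not nilpotent, so it is invertible. Since $N'$ is indecomposable, $f$ is an isomorphism. ∎

### 2.3. Bounded subsets

We identify a subset $\mathcal U\subseteq\mathcal S$ with its set of indices. Let $\operatorname{nil}_{\mathcal U}R$ consist of the nilpotent modules $N$ with $N_j=0$ for $j\notin\mathcal U$. Call $\mathcal U$ *bounded* if a single power of $J$ kills all these modules. In that case $\operatorname{nil}_{\mathcal U}R$ is the module category of a finite-dimensional algebra.

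**Lemma 2.3.** *Let $\mathcal U$ be bounded and $X\in\mathcal T$. There are $N,N'\in\operatorname{nil}_{\mathcal U}R$ and triangles*
$$FN\to X\to Y\to FN[1],\qquad Y'\to X\to FN'\to Y'[1]$$
*with $Y\in\mathcal U^\perp$ and $Y'\in{}^\perp\mathcal U$, such that the maps*
$$\mathcal T(S_i,FN)\to\mathcal T(S_i,X),\qquad \mathcal T(FN',S_i)\to\mathcal T(X,S_i)$$
*are injective for $i\in\mathcal U$. The maps $FN\to X$ and $X\to FN'$ are minimal right and left $\mathcal F(\mathcal U)$-approximations.*

*Proof.* We construct the first triangle; the second is dual. Consider pairs $(N,f)$ with $N\in\operatorname{nil}_{\mathcal U}R$ and $f\in\mathcal T(FN,X)$ such that $h\mapsto f\circ Fh$ is injective on $\operatorname{Hom}_R(L_j,N)$ for every $j\in\mathcal U$. The zero pair qualifies. For any such pair, $\dim\operatorname{soc}N\le\dim\mathcal T(S,X)$. Since $\mathcal U$ is bounded, this bounds $\dim N$.

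Choose a pair with $\dim N$ maximal, and form a triangle
$$FN\xrightarrow fX\xrightarrow pY\xrightarrow qFN[1].$$
Suppose $g:S_i\to Y$ is nonzero, with $i\in\mathcal U$. By Lemma 2.1(b), $qg$ is the connecting map of the image under $F$ of an exact sequence
$$0\to N\to\tilde N\xrightarrow\pi L_i\to0.$$
Completing a morphism of triangles gives $\tilde f:F\tilde N\to X$ extending $f$, with $p\tilde f=g\circ F\pi$.

Let $h:L_j\to\tilde N$ satisfy $\tilde f\circ Fh=0$. Then $g\circ F(\pi h)=0$. As $\pi h$ is zero or invertible, it is zero. So $h$ lands in $N$, and therefore $h=0$. The pair $(\tilde N,\tilde f)$ contradicts maximality. Hence $Y\in\mathcal U^\perp$.

The injectivity assertion follows from Lemma 2.1(a). Since $FN\in\mathcal F(\mathcal U)$ and $Y\in\mathcal U^\perp$, the map $f$ is an approximation. Every nonzero summand of $FN$ receives a nonzero map from some $S_i\in\mathcal U$. So $f$ vanishes on no such summand, and it is minimal. ∎

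**Proposition 2.4.** *If $\mathcal S$ is maximal and bounded, then it satisfies (2) and (3) of Theorem A, with $B=R/J^c$ for $c\gg0$.*

*Proof.* Choose $c$ with $\operatorname{nil}R=\operatorname{mod}B$. By Lemma 2.3 and maximality, $F:\operatorname{mod}B\to\mathcal T$ is dense. This proves (2).

Let $Q$ be a projective $B$-module. By density and Lemma 2.1(b), $\operatorname{Ext}^1_A(FQ,-)=0$, so $FQ$ is projective. By Lemma 2.2(a), $Q$ is injective. Hence $B$ is self-injective, and $F$ induces a triangle functor $\underline{\operatorname{mod}}\,B\to\mathcal T$. This functor is dense and bijective on all $\operatorname{Ext}^1$-groups, so it is an equivalence. It sends $L_i$ to $S_i$. In particular, $B$ has no simple blocks.

It remains to see that this equivalence is of Morita type. We recall the standard argument, due to Rickard [Ric] and Linckelmann [Li]. By exactness, $F\cong H\otimes_B-$, where the bimodule $H=F(B)$ is projective on both sides. The right adjoint is $H'\otimes_A-$ with $H'=\operatorname{Hom}_A(H,A)$. It is exact and preserves injectives, so $H'$ is also projective on both sides. The adjunction descends to the stable categories, where its unit and counit are invertible.

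Let $Z$ be the cone of the unit $B\to H'\otimes_AH$ in the stable category of $B$-bimodules, chosen without projective summands. Then $Z$ is projective on each side, and $Z\otimes_BN$ is projective for every $N$. Having no projective bimodule summand, $Z$ satisfies $(\operatorname{soc}B)Z(\operatorname{soc}B)=0$. So $Z\otimes_B\operatorname{soc}B\cong Z\operatorname{soc}B$ is a projective module killed by $\operatorname{soc}B$, and is therefore zero. Every simple module occurs in $\operatorname{soc}B$, so $Z=0$.

Since $B$ has no simple blocks, it follows that $H'\otimes_AH$ is the direct sum of $B$ and a projective bimodule. The same argument applies to the counit $H\otimes_BH'\to A$. ∎

The implications (3)⇒(2)⇒(1) of Theorem A are immediate. To prove the theorem, it remains to show that maximal systems are bounded.

## 3. Consequences of maximality

From now on, **$\mathcal S$ is maximal**. For $d\in\mathbb N^I$, let $\operatorname{rep}_d$ be the affine scheme of finite type parametrising $R$-module structures of dimension vector $d$. Put $|d|=\sum d_i$.

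**Proposition 3.1.** *The nilpotent modules form an open and closed subset of $\operatorname{rep}_d$.*

*Proof.* The subset is closed, being defined by $J^{|d|}N=0$.

Put $L=\bigoplus L_i$, and call $N$ *good* if $(N\oplus L,N\oplus L)$ is transversal. Goodness is an open condition, holds for nilpotent modules, and passes to composition factors.

Let $Z$ be a good simple module not isomorphic to any $L_i$. By Lemma 2.1(a), $FZ\in\mathcal S^\perp$, so $FZ$ is projective. By Lemma 2.1(b), $\operatorname{Ext}^1_R(Z,Z)=0$. Voigt's lemma (see [G]) shows that the orbit of $Z$ is open in its representation scheme. Each irreducible component contains at most one open orbit. So there are only finitely many such $Z$ of dimension at most $|d|$, up to isomorphism.

For each of them, the image of $J$ is a nonzero ideal of $\operatorname{End}_k(Z)$, by Burnside's theorem. Choose $r_Z\in J$ acting as the identity on $Z$.

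Consider the good modules in $\operatorname{rep}_d$ on which all the elements $1-r_Z$ act invertibly. They form an open set containing all nilpotent modules. No module in this set has one of the $Z$ as a composition factor. So every module in it is nilpotent. ∎

**Corollary 3.2.** *For every $r$ there is an $\ell$ with the following property. If $N\in\operatorname{nil}R$ has a nilpotent endomorphism $z$ with $\dim\ker z\le r$, then $J^\ell N=0$.*

*Proof.* Let $\operatorname{Spec}\mathcal O_d$ be the open and closed subscheme given by Proposition 3.1. In its universal representation, the matrix entries of paths of length $|d|$ vanish at all closed points. They therefore generate a nilpotent ideal of $\mathcal O_d$. Hence there is a $c$ such that $J^c$ kills these universal representations for all $|d|\le r$.

Suppose first that $N$ is free over $k[z]/(z^m)$, of rank at most $r$. Then each $N_i$ is free, and $N$ defines a morphism $\operatorname{Spec}k[z]/(z^m)\to\operatorname{rep}_d$ with $|d|\le r$. Its closed point is the nilpotent module $N/zN$. So the morphism factors through $\operatorname{Spec}\mathcal O_d$, and $J^cN=0$.

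In general, the numbers $\dim z^jN/z^{j+1}N$ are non-increasing in $j$ and at most $r$. If they are constant for $a\le j<b$, then $z^aN/z^bN$ is free over $k[z]/(z^{b-a})$. Thus $N$ has a filtration with at most $r$ factors of the kind just treated. Take $\ell=rc$. ∎

By a *family* of $A$-modules we mean a morphism from a variety to the variety of $A$-module structures on a fixed vector space. For $i\in I$ and $m\ge1$, let $\mathcal C_{i,m}$ be the class of objects isomorphic in $\mathcal T$ to some $FN$, where $N$ is nilpotent, $\dim N=m$ and $\operatorname{soc}N\cong L_i$.

**Corollary 3.3.** *In every family $(X_t)$ of $A$-modules, the set $\{t:X_t\in\mathcal C_{i,m}\}$ is open.*

*Proof.* Suppose $X_{t_0}\cong FN$ in $\mathcal T$, with $(N,\delta)$ as in the definition and of dimension vector $d$. After adding a fixed projective module to the family, we may assume that $X_{t_0}=FN\oplus A^s$.

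Keep the $s$ vectors generating $A^s$ fixed. For $t$ near $t_0$, they generate a free submodule of $X_t$ of rank $s$, complementary as a vector space to $FN$. This submodule is injective, so it splits off. Passing to the quotients, we may assume that the family consists of structures $\sigma_t$ on the vector space $FN$, with $\sigma_{t_0}=\rho_N+\delta$.

Consider the morphism of smooth varieties
$$\psi:\operatorname{GL}(FN)\times V(N,N)\to E^1(N,N),\qquad(g,\delta')\mapsto g(\rho_N+\delta')g^{-1}.$$
Its differential at $(1,\delta)$ is $(h,v)\mapsto v-\partial h$, which is surjective by Lemma 2.1(c). So $\psi$ is smooth, and hence open, on a neighbourhood $O$ of $(1,\delta)$.

By Proposition 3.1 and upper semicontinuity of $\dim\operatorname{Hom}_R(L_j,-)$, the nilpotent modules with socle $L_i$ form an open subset of $\operatorname{rep}_d$. Shrink $O$ so that $\delta'$ lies in this subset whenever $(g,\delta')\in O$ and $\delta'\in\operatorname{rep}_d$.

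For $t$ near $t_0$ we have $\sigma_t=\psi(g,\delta')$ with $(g,\delta')\in O$. Since $\sigma_t$ is an $A$-module structure, $\delta'$ satisfies (1). Hence $X_t\in\mathcal C_{i,m}$. ∎

## 4. Igusa–Todorov algebras

We use the following known linear analogue of Hall's marriage theorem. Here $\mathfrak BZ$ denotes the span of the images of $Z$.

**Hall's theorem for linear maps.** *Let $\mathfrak B\subseteq\operatorname{Hom}_k(V_1,V_2)$ be a subspace, where $V_1,V_2$ are finite-dimensional. Suppose $\dim\mathfrak BZ\ge\dim Z$ for all subspaces $Z\subseteq V_1$. Then, for some $n\ge1$, the space $\mathfrak B\otimes\operatorname{Mat}_n(k)$ contains an injective map $V_1^n\to V_2^n$.*

When $\dim V_1=\dim V_2$, this is King's semistability criterion [K] for a generalised Kronecker quiver, combined with the determinantal description of semi-invariants [DW, DZ]. For the general case, add to $V_1$ a space $V'$ of dimension $\dim V_2-\dim V_1$, and add $\operatorname{Hom}_k(V',V_2)$ to $\mathfrak B$.

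Let $M_1,\dots,M_r$ be pairwise non-isomorphic indecomposable objects of $\mathcal T$. For $a\in\mathbb N^r$ put $M^a=\bigoplus_pM_p\otimes k^{a_p}$.

**Lemma 4.1.** *There is a finite set $\Theta$ of linear forms $\mathbb Z^r\times\mathbb Z^r\to\mathbb Z$ such that, for $a,b\in\mathbb N^r$:*

*(a) $\theta(a,b)\le\dim\mathcal T(S,\operatorname{cone}f)$ for all $\theta\in\Theta$ and all $f:M^a\to M^b$;*

*(b) if $\theta(a,b)\le0$ for all $\theta\in\Theta$, then $a=b$.*

*Proof.* Put $G=\mathcal T(S,-[1])$. The long exact sequence of a triangle gives
$$\dim\mathcal T(S,\operatorname{cone}f)=\dim\operatorname{coker}\mathcal T(S,f)+\dim\ker G(f).\tag{3}$$

For any choice of subspaces $Z_p\subseteq G(M_p)$, define
$$Z'_q=\sum_p\ \sum_{g\in\mathcal T(M_p,M_q)}G(g)Z_p,\qquad \theta(a,b)=\sum_pa_p\dim Z_p-\sum_qb_q\dim Z'_q.$$
Only finitely many forms $\theta$ arise. The map $G(f)$ sends $\bigoplus Z_p\otimes k^{a_p}$ into $\bigoplus Z'_q\otimes k^{b_q}$. Hence $\theta(a,b)\le\dim\ker G(f)$.

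Suppose all these forms are non-positive at $(a,b)$. Let $\mathfrak B=G(\mathcal T(M^a,M^b))$, and let $Z\subseteq G(M^a)$ be a subspace. The $\operatorname{End}(M^a)$-submodule $\tilde Z$ generated by $Z$ has the form $\bigoplus Z_p\otimes k^{a_p}$, where we take $Z_p=0$ if $a_p=0$. Moreover,
$$\mathfrak BZ=\mathfrak B\tilde Z=\bigoplus_q Z'_q\otimes k^{b_q}.$$
Thus $\dim\mathfrak BZ\ge\dim\tilde Z\ge\dim Z$. By Hall's theorem, $G(f)$ is injective for some $n\ge1$ and some $f:M^{na}\to M^{nb}$.

Apply the same argument to the contravariant functor $D\mathcal T(S,-)$. It gives finitely many further forms, each bounded above by $\dim\operatorname{coker}\mathcal T(S,f)$. If these are all non-positive at $(a,b)$, then $\mathcal T(S,f)$ is surjective for some $n'\ge1$ and some $f:M^{n'a}\to M^{n'b}$.

Let $\Theta$ consist of the forms of both kinds. Then (a) follows from (3). Under the hypothesis of (b), take direct sums to arrange $n=n'$. Injectivity of $G(f)$ and surjectivity of $\mathcal T(S,f)$ are then nonempty open conditions on the vector space $\mathcal T(M^{na},M^{nb})$. So some $f$ satisfies both. By (3), its cone lies in $\mathcal S^\perp=0$. Hence $f$ is an isomorphism, and $a=b$ by the Krull–Schmidt theorem. ∎

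**Proposition 4.2.** *If $A$ is Igusa–Todorov, then $\mathcal S$ is bounded.*

*Proof.* Suppose not. Every nilpotent module embeds in a direct sum of quotients with simple socle. So, for some $i$, the nilpotent modules with socle $L_i$ have unbounded dimension. Passing to submodules, we obtain one such module $N_m$ of each dimension $m\ge1$.

No nilpotent module with socle $L_i$ becomes zero in $\mathcal T$. Otherwise it would be injective in $\operatorname{nil}R$ by Lemma 2.2(a), and all the $N_m$ would embed in it. By Lemma 2.2(b), the classes $\mathcal C_{i,m}$ for $m\ge1$ are therefore pairwise disjoint.

Let $M_1,\dots,M_r$ be the indecomposable summands of an object $M$ as in the definition of an Igusa–Todorov algebra. Write
$$FN_m\cong\operatorname{cone}\bigl(f_m:M^{a(m)}\to M^{b(m)}\bigr).$$
By Lemma 2.1(a), $\dim\mathcal T(S,FN_m)\le1$. So, by Lemma 4.1(a), the vectors
$$\Bigl(a(m),\ b(m),\ \bigl(1-\theta(a(m),b(m))\bigr)_{\theta\in\Theta}\Bigr)$$
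have non-negative integer entries. By Dickson's lemma, there are $m<n$ such that the $m$-th vector is componentwise at most the $n$-th.

Put $a=a(n)-a(m)$ and $b=b(n)-b(m)$. Then $a,b\in\mathbb N^r$, and $\theta(a,b)\le0$ for all $\theta\in\Theta$. Lemma 4.1(b) gives $a=b$. Consequently both $f_n$ and $f_m\oplus\operatorname{id}_{M^a}$ are represented in the affine space
$$\mathbb A=\operatorname{Hom}_A(M^{a(n)},M^{b(n)}).$$

The cones form a family over $\mathbb A$. Indeed, fix an embedding $\iota$ of $M^{a(n)}$ in a projective module $Q$, and a linear complement $Q'$ of its image. The cone of $f$ is
$$X_f=\operatorname{coker}\bigl((f,\iota):M^{a(n)}\to M^{b(n)}\oplus Q\bigr),$$
whose underlying space is identified with $M^{b(n)}\oplus Q'$.

By Corollary 3.3, the sets $\{f:X_f\in\mathcal C_{i,m}\}$ and $\{f:X_f\in\mathcal C_{i,n}\}$ are open. They are nonempty and disjoint. This contradicts the irreducibility of $\mathbb A$. ∎

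## 5. Tame algebras and disjoint cycles

**Lemma 5.1.** *Let $C$ be a finite-dimensional local algebra with radical $\mathfrak m$, and suppose $\dim\mathfrak m^2/\mathfrak m^3\le2$. Then there is $z\in\mathfrak m$ with $z\mathfrak m=\mathfrak m^2$ or $\mathfrak mz=\mathfrak m^2$.*

*Proof.* By Nakayama's lemma we may assume $\mathfrak m^3=0$. The claim is clear if $\dim\mathfrak m^2\le1$. Otherwise choose $a,b,c,d\in\mathfrak m$ with $ab,cd$ a basis of $\mathfrak m^2$. If the claim fails, all the spaces $z\mathfrak m$ and $\mathfrak mz$ have dimension at most one. Then $ad$ and $cb$ both lie in $k\,ab\cap k\,cd=0$. But now $(a+c)\mathfrak m$ contains $ab$ and $cd$, a contradiction. ∎

For $\mathcal U\subseteq\mathcal S$ and $n\ge1$, let $\Lambda_{\mathcal U,n}$ be the quotient of $R/J^n$ by the ideal generated by the $e_j$ with $j\notin\mathcal U$. It is finite-dimensional, and its radical is the image of $J$. Call $\mathcal U$ *thin* if every local algebra $e_i\Lambda_{\mathcal U,n}e_i$, for $i\in\mathcal U$ and $n\geq1$, satisfies $\dim\mathfrak m^2/\mathfrak m^3\le2$. This inequality passes to quotient algebras, so subsets of thin sets are thin.

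**Proposition 5.2.** *Every thin subset of a maximal system is bounded.*

*Proof.* We use induction on $|\mathcal U|$, the empty case being trivial. Fix $i\in\mathcal U$, put $e=e_i$, and choose $c$ such that $J^c$ kills $\operatorname{nil}_{\mathcal U\setminus\{i\}}R$. Put $r=\dim R/J^{2c+2}$, and take $\ell$ from Corollary 3.2.

Fix any $n$. Write $\Lambda=\Lambda_{\mathcal U,n}$, denote its radical again by $J$, and put $\mathfrak m=eJe$. Applying the choice of $c$ to the module $\Lambda/\Lambda e\Lambda$ gives $J^c\subseteq\Lambda e\Lambda$. Hence $J^{c+1}e\subseteq\Lambda\mathfrak m$ and $eJ^{c+1}\subseteq\mathfrak m\Lambda$. Applying each inclusion twice gives
$$J^{2c+2}e\subseteq\Lambda\mathfrak m^2,\qquad eJ^{2c+2}\subseteq\mathfrak m^2\Lambda.$$

Choose $z$ as in Lemma 5.1.

- Suppose $\mathfrak mz=\mathfrak m^2$. Right multiplication by $z$ is a nilpotent endomorphism of $\Lambda e$ whose image contains $J^{2c+2}e$. Its cokernel, and hence its kernel, has dimension at most $r$. Corollary 3.2 gives $J^\ell e=0$.
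- Suppose $z\mathfrak m=\mathfrak m^2$. The same argument applies to the dual of left multiplication by $z$, acting on the left module $D(e\Lambda)$. It gives $eJ^\ell=0$.

In either case, $J^c\subseteq\Lambda e\Lambda$ implies $J^{c+\ell}=0$ in $\Lambda$. The exponent does not depend on $n$, and every object of $\operatorname{nil}_{\mathcal U}R$ is a module over some $\Lambda_{\mathcal U,n}$. So $\mathcal U$ is bounded. ∎

**Lemma 5.3.** *If $\mathcal U$ satisfies condition (b) of Theorem B, then it is thin.*

*Proof.* By Lemma 2.1(b), the Gabriel quiver of $\Lambda_{\mathcal U,n}$ is a subquiver of the Ext-quiver of $\mathcal U$. Each strongly connected component of that quiver is a vertex without arrows or a single oriented cycle. So $e_i\Lambda_{\mathcal U,n}e_i$ is generated by at most one element. ∎

**Lemma 5.4.** *If $A$ is tame, then $\mathcal S$ is thin.*

*Proof.* Suppose that $\Lambda=\Lambda_{\mathcal S,n}$ and $e=e_i$ give a local algebra $C=e\Lambda e$ with $\dim\mathfrak m^2/\mathfrak m^3\ge3$. Replacing $\Lambda$ by $\Lambda/\Lambda\mathfrak m^3\Lambda$ replaces $C$ by $C/\mathfrak m^3$. We may therefore assume $\mathfrak m^3=0$.

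Choose an affine plane $\Pi\subseteq\mathfrak m^2$ not containing $0$. For $\lambda\in\Pi$, put $N_\lambda=\Lambda e/\Lambda\lambda$. This is a nilpotent $R$-module with simple top $L_i$. The annihilator of $eN_\lambda=C/k\lambda$ in $C$ is $k\lambda$. So the $N_\lambda$ are pairwise non-isomorphic.

On a dense open subset $\Pi^\circ$ of $\Pi$, the subspaces $\Lambda\lambda$ have constant dimension vector and a common graded complement in $\Lambda e$. There the modules $FN_\lambda$ form a family. At most one $N_\lambda$ is projective in $\operatorname{nil}R$, by uniqueness of the projective cover of $L_i$. Remove that point if it exists. By Lemma 2.2, the remaining $FN_\lambda$ are pairwise non-isomorphic, and each is the direct sum of an indecomposable module and a projective module.

By tameness, the indecomposable $A$-modules of bounded dimension lie, up to isomorphism, in finitely many families over the affine line, constant families being allowed. There are also only finitely many projective modules of bounded dimension. Hence there are finitely many families $(Y^s_t)_{t\in k}$ such that each $FN_\lambda$ is isomorphic to some $Y^s_t$.

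By Chevalley's theorem, each set
$$\{(\lambda,t)\in\Pi^\circ\times k:\ FN_\lambda\cong Y_t^s\}$$
is constructible. It projects injectively to the $t$-line, so it has dimension at most one. The projections of finitely many such sets cannot cover the surface $\Pi^\circ$. This is a contradiction. ∎

**Proof of Theorem A.** Let $\mathcal S$ be maximal. If $A$ is Igusa–Todorov, then $\mathcal S$ is bounded by Proposition 4.2. If $A$ is tame, then $\mathcal S$ is bounded by Lemma 5.4 and Proposition 5.2. Now apply Proposition 2.4. ∎

The same reasoning, with Lemma 5.3, gives a statement for every $A$. *A maximal system whose whole Ext-quiver satisfies condition (b) of Theorem B is the image of the simple modules under a stable equivalence of Morita type.*

## 6. Proof of Theorem B

In case (a), $\mathcal S$ is bounded, and so is $\mathcal U$. In case (b), $\mathcal U$ is bounded by Lemma 5.3 and Proposition 5.2. By Lemma 2.3, $\mathcal F(\mathcal U)$ is functorially finite, and both mutations exist.

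The remaining verification adapts the arguments of [D1, D2]. We treat left mutation; right mutation is dual. For $j\notin\mathcal U$, Lemma 2.3 gives the triangle
$$S_j^+\to S_j[-1]\to C_j\to S_j^+[1].\tag{4}$$
Here $C_j\in\mathcal F(\mathcal U)$ and $S_j^+\in{}^\perp\mathcal U$, and the map $\mathcal T(C_j,S_i)\to\mathcal T(S_j[-1],S_i)$ is injective for $i\in\mathcal U$.

**Orthogonality.** For $i\in\mathcal U$, the exact sequence
$$0=\mathcal T(S_j,S_i)\to\mathcal T(S_j^+[1],S_i)\to\mathcal T(C_j,S_i)\hookrightarrow\mathcal T(S_j[-1],S_i)$$
shows that $S_j^+[1]\in{}^\perp\mathcal U$. By $(*)$, $S_j^+\in\mathcal U^\perp$.

Let $j,l\notin\mathcal U$. We have just seen that
$$\mathcal T(S_j^+,C_l)=0=\mathcal T(S_j^+,C_l[-1]).$$
Also $S_l\in\mathcal U^\perp$, and $S_l[-1]\in\mathcal U^\perp$ by $(*)$. Hence
$$\mathcal T(C_j[-1],S_l[-1])=0=\mathcal T(C_j,S_l[-1]).$$
The triangles (4) now give
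$$\mathcal T(S_j^+,S_l^+)\cong\mathcal T(S_j^+,S_l[-1])\cong\mathcal T(S_j[-1],S_l[-1]).$$
So $\mu^+_{\mathcal U}(\mathcal S)$ is a system of orthogonal bricks.

**Maximality.** Let $X\in{}^\perp\mu^+_{\mathcal U}(\mathcal S)$. Take the first triangle $C\to X\to Y\to C[1]$ of Lemma 2.3, so that $C\in\mathcal F(\mathcal U)$ and $Y\in\mathcal U^\perp$. By $(*)$, $X[-1]\in\mathcal U^\perp$. For $i\in\mathcal U$, the exact sequence
$$0=\mathcal T(S_i,X[-1])\to\mathcal T(S_i,Y[-1])\to\mathcal T(S_i,C)\hookrightarrow\mathcal T(S_i,X)$$
gives $Y[-1]\in\mathcal U^\perp$. That is, $Y\in{}^\perp\mathcal U$.

For $j\notin\mathcal U$, condition $(*)$ gives $S_j^+[-1]\in\mathcal U^\perp$, so $\mathcal T(C[1],S_j^+)=0$. Together with $\mathcal T(X,S_j^+)=0$, this yields $\mathcal T(Y,S_j^+)=0$. Since also $\mathcal T(Y,C_j)=0$, triangle (4) gives $\mathcal T(Y[1],S_j)=0$.

Moreover, $Y[1]\in{}^\perp\mathcal U$ by $(*)$. Thus $Y[1]\in{}^\perp\mathcal S=0$. It follows that $X\cong C$ lies in $\mathcal F(\mathcal U)\cap{}^\perp\mathcal U=0$.

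**Dugas's additional condition.** Suppose $S_j[2]\not\cong S_j$. If $C_j=0$, then $S_j^+=S_j[-1]$ has the same property. If $C_j\neq0$, then $C_j\notin\mathcal U^\perp$, so $C_j[1]\notin{}^\perp\mathcal U$. The exact sequences
$$\mathcal T(S_j^+[2],S_i)\to\mathcal T(C_j[1],S_i)\to\mathcal T(S_j,S_i)=0\qquad(i\in\mathcal U)$$
then show that $S_j^+[2]\notin{}^\perp\mathcal U$. Since $S_j^+\in{}^\perp\mathcal U$, we get $S_j^+[2]\not\cong S_j^+$. ∎
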